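\documentclass[11pt,a4paper]{article}
\usepackage[round]{natbib}
\usepackage{amsmath,amssymb,amsthm,mathtools,booktabs}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\T}{\mathcal{T}}
\renewcommand{\Re}{\mathrm{Re}\,}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\title{Exact rates for estimating time-changes\\ in arbitrary noisy L\'evy models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Asset prices are commonly modelled as a L\'evy process run on a random
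clock, and observed with microstructure noise. The best rate for
estimating the speed of the clock is known when the L\'evy process has
a Brownian part, but many standard models have none. We find the rate
in general, as an explicit function of the L\'evy triplet, and give one
estimate which attains it for every L\'evy process, without knowing the
triplet. The rate is locally minimax at every L\'evy process. Under a
mild condition on the jump sizes, which cannot be dropped, it cannot be
improved even when the triplet is known.
\end{abstract}

\section{Introduction}

A popular way to model an asset price is to run a L\'evy process on a
business clock, which speeds up when the market is active. The L\'evy
process supplies the jumps, and the clock supplies the stochastic
volatility \citep{cgmy,cw}. To fit such a model to high-frequency data
we must estimate the clock, allowing for the microstructure noise in
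quoted prices.

We will suppose that we observe
\begin{equation}\label{eq:model}
Y_j=X_{j/n}+\varepsilon_j,\quad j=0,\dots,n-1,\qquad
X_t=L_{R_t},\qquad R_t=\int_0^ta_s\,ds.
\end{equation}
Here the \(\varepsilon_j\) are centred errors, \(a_t>0\) is a rate
process of smoothness \(\alpha,\) and \(L\) is a L\'evy process with
triplet \((b,c,\nu)\) and exponent
\[\psi(w)=ibw-\tfrac12cw^2+\int_\R(e^{iwx}-1-iwx1_{\abs x\le1})\,\nu(dx).\]
A constant factor can be moved between \(a\) and \(L,\) so our target
is the normalised rate \(r_t=a_t/\int_0^1a_s\,ds.\)

When \(L\) is a Brownian motion, this is the problem of estimating
volatility under noise, whose limits were found by \citet{gj},
\citet{msh} and \citet{reiss}. Jumps of infinite variation make
volatility harder to estimate \citep{jr}. \citet{bull} showed that they
do not harm the estimation of \(r_t\): if \(c>0\) and
\(\alpha\ge\frac12,\) it can be recovered at the Brownian rate
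\(n^{-\alpha/(4\alpha+2)},\) whatever the jump activity.

Two questions are left by this result. The first is what happens when
\(c=0,\) as in the variance gamma, normal inverse Gaussian and CGMY
models for which time-changes were popularised. The second is how the
difficulty of the problem depends on \(L.\) The lower bound of
\citet{bull} is proved in the submodel without jumps, and so says
nothing about any particular process which has them.

Without noise, more is known. \citet{winkel} studied when a
continuously observed path determines its clock. Estimates from discrete
observations were given by \citet{woerner}, \citet{fl} and \citet{tt},
and from hitting times by \citet{rt}. Recently, \citet{ycl} treated the
spot scale of a process driven by a symmetric stable process. The
pure-jump results in this literature typically rely on a stable
approximation at small times. We know of no optimality theory in the
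literature for pure-jump processes in the model \eqref{eq:model}.

We will answer both questions, without any stable approximation. The
answer involves two functions which go back to \citet{pruitt},
\begin{align*}
H(u)&=1+cu^2+\int_\R(1\wedge u^2x^2)\,\nu(dx),\\
b(u)&=b+\int_\R x(1_{\abs x\le1/u}-1_{\abs x\le1})\,\nu(dx),
\end{align*}
where the constant one in \(H\) only serves to avoid degenerate cases.
Define \(u_n,\) \(N\) and \(b_n\) by
\[u_n^2H(u_n)=n,\qquad N=H(u_n),\qquad b_n=b(u_n).\]
Averaging the data over a time \(1/N\) leaves noise of size \(1/u_n,\)
which is also the size of the fluctuations of \(L\) over that time. The
data thus hold about \(N\) usable increments, with drift \(b_n/N\)
each. We will show that the optimal rate is
\begin{equation}\label{eq:rate}
\rho_n(L)=h_n^\alpha,\quad\text{where}\quad h_n^{2\alpha+1}I_n(h_n)=1,\quad
I_n(h)=N+nb_n^2(h\wedge N^{-1})^2.
\end{equation}
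The first term of \(I_n\) is the information carried by the
fluctuations of \(L,\) and the second is that carried by its drift.

We will prove three things about this rate. First, a single estimate
attains it for every L\'evy process. It allows the clock to depend on
the price, and the noise to be heteroscedastic with no smoothness.
Second, no estimate can do better, even knowing \(L,\) provided \(L\)
has a Brownian part or its jump sizes are suitably spread out. All the
standard models qualify, as does an arbitrarily small perturbation of
any L\'evy process. Third, some such condition is needed, as jumps on a
lattice can be removed from the data exactly.

Our estimate uses pre-averaging \citep{jlmpv} and characteristic
functions \citep{tt,jt,bull}. In contrast to \citet{bull}, we must learn
the pre-averaging scale from the data, and we use the phase of the
characteristic function as well as its modulus. Two further ingredients
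are differencing to remove drift, as in \citet{todorov}, and a
comparison of windows in the style of \citet{lms}.

The lower bound needs a new argument, as the observations are neither
Gaussian nor Markov. We will show that a small shift of the price can be
absorbed, within a time of order \(1/N,\) by changing the sizes of later
jumps. The idea of perturbing jump sizes is due to \citet{bismut}, and
was used for noiseless likelihoods by \citet{ikm}. We choose the
perturbation by feedback, much as in coupling by change of measure
\citep{atw}.

We construct our estimate in Section~\ref{sec:est}, and state our
assumptions in Section~\ref{sec:mod}. Section~\ref{sec:con} contains
the results, and Section~\ref{sec:proofs} their proofs.

\section{Adaptive characteristic-function estimates}
\label{sec:est}

Our estimate has four stages: pre-averaging, choice of scale, a robust
pilot fit, and a characteristic-function fit. It uses the smoothness
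\(\alpha>0,\) and a bound \(D\ge3\) on the rate process and noise. We
write \(p=\lceil\alpha\rceil-1.\) We also need two small constants
\(\eta,\theta,\) and a constant \(C_0\ge1\) from Lemma~\ref{lem:poly}.
All three depend only on \(\alpha\) and \(D.\)

We begin with pre-averaging. A \emph{scale} is a number
\(\delta=2\ell/n,\) with \(\ell\in\{1,2,4,\dots\}.\) Its \emph{blocks}
are the intervals \([k\delta,(k+1)\delta]\) contained in \([0,1].\) Set
\(q=\eta/\sqrt\ell\) and \(v=q\ell,\) and on block \(k\) compute
\begin{align*}
Z_k&=q\sum_{j=0}^{\ell-1}(Y_{2\ell k+\ell+j}-Y_{2\ell k+j}),\\
V_k&=1\wedge\frac{q^2}2\sum_{j=0}^{\ell-1}(Y_{2\ell k+2j+1}-Y_{2\ell k+2j})^2.
\end{align*}
Summing by parts, we have
\begin{equation}\label{eq:z}
Z_k=\int_0^\delta f(s)\,dX_{k\delta+s}+q\sum_{j=0}^{2\ell-1}\pm\varepsilon_{2\ell k+j},
\end{equation}
where \(f(s)=q(j\wedge(2\ell-j))\) for \(s\in(j-1,j]/n.\) Thus
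\(0\le f\le v,\) and \(\int_0^\delta f=v\delta/2.\) The term \(V_k\)
will correct for the noise in \eqref{eq:z}. For a function \(g,\) we
denote its block averages by
\[\overline g_k=\frac2{v\delta}\int_0^\delta f(s)g(k\delta+s)\,ds.\]

We next choose the scale. Define differences
\[\nabla Z_k=\sum_{j=0}^{p+1}c_jZ_{k+j},\qquad c_j=(-1)^j\binom{p+1}j.\]
Let \(Q\) be the average of \(1-\cos(\nabla Z_k),\) over those \(k\)
divisible by \(p+2\) for which it is defined. Let \(M\) be a median of
the \(\abs{Z_k},\) and set
\[\widehat\Theta(\delta)=Q+M\delta^\alpha.\]
Here \(Q\) measures the fluctuations of the price over one block, and
\(M\) its drift. We take \(\widehat\delta\) to be the smallest scale
\(\delta\le1/(10(p+1))\) with \(\widehat\Theta(\delta)\ge\theta;\) if
there is none, our estimate is \(\widehat r_t=1.\) At the scale
\(\delta=\widehat\delta,\) we take the bandwidth \(\widehat h\) to be
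the least integer power of two which is at least
\[10(p+1)\delta\ \vee\ \bigl(\delta/(1+M)^2\bigr)^{1/(2\alpha+1)}.\]

We describe the remaining stages for a general scale \(\delta,\) and
bandwidth \(h=2^{-j_1}\ge10(p+1)\delta.\) Let \(W\) be a dyadic interval
of length \(h,\) and let \(W=W_0\subset\dots\subset W_{j_1}=[0,1]\) be
its dyadic ancestors. All polynomials will have degree at most \(p.\)
Set
\[\tau_j=2^{j(2\alpha+1)}/(16C_0^2),\]
and let \(\mathcal P_j\) be the set of real polynomials \(P\) for which
\(\abs{Z_k-\overline P_k}\le\tau_j\) on at least three quarters of the
blocks in \(W_j.\) Our pilot \(\widetilde P\) is any element of
\(\mathcal P_j\cap\dots\cap\mathcal P_{j_1},\) for the least \(j\)
making this set non-empty. If there is no such \(j,\) we take
\(\widetilde P=0.\)

Finally, we refine the pilot. For a sequence \(y_k\) indexed by the
\(m'\) blocks in \(W,\) write
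\[\norm y_*=\frac1{m'}\max_l\,\abs[\Big]{\sum_{k\le l}y_k}.\]
Let \(\widehat P\) minimise
\begin{equation}\label{eq:fit}
\norm[\big]{\bigl(\exp(iZ_k+V_k-\overline P_k)-1\bigr)_k}_*
\end{equation}
over complex polynomials \(P\) with
\(\sup_W\abs{P-i\widetilde P}\le1/(4C_0).\) All choices are made
measurably. For \(t\in W,\) let \(\widehat F_t\) be the projection of
\(\widehat P(t)\) onto the disc \(\abs z\le h^{-(2\alpha+1)}.\)

We will see that \(\widehat F_t\) estimates an unknown complex multiple
of \(a_t.\) Taking \((\delta,h)=(\widehat\delta,\widehat h),\) we
therefore define
\[\widehat r_t=D^2\wedge\frac{\abs{\widehat F_t}}{\int_0^1\abs{\widehat F_s}\,ds},\]
with \(\widehat r_t=1\) if the denominator vanishes. This construction
is meant to establish the rate, and we have not tried to tune its
constants for practical use.

\section{Time-changed L\'evy models}
\label{sec:mod}

We follow \citet{bull} in describing the model \eqref{eq:model} through
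its characteristics. We use a filtration \(\F_t\) which need not be
right-continuous, so that the noise at time \(t\) is revealed in
\(\F_t^+=\bigcap_{s>t}\F_s.\) We measure the size of \(L\) by
\(\norm L=\abs b+c+\int(1\wedge x^2)\,\nu(dx).\)

\begin{definition}\label{def:model}
For \(\kappa\in\{1,2\},\) let \(\T^\alpha_\kappa(L,D)\) be the class of
models satisfying the following conditions.
\begin{enumerate}
\item \(X\) is \(\F_t\)-adapted, and is an \(\F_t^+\)-semimartingale
with spot characteristics \((ba_t,ca_t,\nu a_t).\) The process \(a\) is
\(\F_t\)-progressive, with \(1/D\le a_t\le D.\)
\item For \(t\le s,\)
\(\E[\abs{a_s-a_t}^{2\kappa}\mid\F_t^+]^{1/2\kappa}\le D(s-t)^{\alpha\wedge1}.\)
If \(\alpha>1,\) then also \(a\) is \(p\) times continuously
differentiable, and
\[\E[\abs{a^{(p)}_s-a^{(p)}_t}^{2\kappa}\mid\F_t^+]^{1/2\kappa}\le D(s-t)^{\alpha-p}.\]
\item \(\varepsilon_j\) is \(\F^+_{j/n}\)-measurable, with
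\(\E[\varepsilon_j\mid\F_{j/n}]=0\) and
\(\E[\varepsilon_j^4\mid\F_{j/n}]\le D.\)
\end{enumerate}
Let \(\T^\alpha_0(L,D)\) be the submodel in which \(a\) is deterministic
with \(\int_0^1a=1,\) \(X_0=0,\) and the \(\varepsilon_j\) are i.i.d.\
standard Gaussian, independent of \(X.\)
\end{definition}

Condition (ii) covers \(\alpha\)-H\"older rate processes, including
rough ones. With \(\alpha=\frac12\) and \(\kappa=1,\) it also covers
bounded It\=o semimartingales with bounded characteristics. Neither the
rate process nor the noise need be independent of the price.

Our upper bound will hold for any \(L.\) For the lower bound with known
\(L,\) we will need a fixed proportion of the activity \(H(u)\) to come
from moves whose size is uncertain.

\begin{definition}\label{def:diffuse}
For \(\gamma\in(0,1],\) we call \(L\) \emph{\(\gamma\)-diffuse} if for
each \(u\ge1\) there is a finite measure \(\mu\) on
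\(\R\times(0,\infty)\) such that
\[\int\mathrm{Unif}[y-s,y+s]\,\mu(dy,ds)\le\nu,\qquad
1+cu^2+\int(1\wedge u^2s^2)\,\mu(dy,ds)\ge\gamma H(u).\]
We call \(L\) \emph{diffuse} if this holds for some \(\gamma.\)
\end{definition}

Taking \(\mu=0,\) we see that \(L\) is diffuse whenever \(c>0,\) or
\(\nu\) is finite. Suppose next that \(\nu\) has a density which
decreases away from zero on each half-line. Then \(\nu\) is a mixture of
uniform laws on intervals \([0,2s]\) and \([-2s,0],\) on which
\(1\wedge u^2x^2\le4(1\wedge u^2s^2).\) Truncating the mixing measure,
we find that \(L\) is \(\frac15\)-diffuse. This covers all
self-decomposable laws, and so the stable, tempered stable, variance
gamma and normal inverse Gaussian models.

To treat the remaining processes we will use neighbourhoods. For
\(\lambda\in(0,\frac12],\) let \(\mathcal U_\lambda(L)\) be the set of
L\'evy processes obtained by multiplying the jumps of \(L\) by i.i.d.\
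factors \(\xi\in[1-\lambda,1+\lambda]\) of mean one. Their exponents are
\[\psi(w)+\int_\R\E[e^{iw\xi x}-e^{iwx}]\,\nu(dx).\]

\section{Convergence results}
\label{sec:con}

We first show that our estimate attains the rate \eqref{eq:rate}. The
bound holds for each \(n,\) and uniformly over L\'evy processes of
bounded size.

\begin{theorem}\label{thm:upper}
Let \(\alpha>0\) and \(D\ge3.\) We can choose \(\eta\) and \(\theta,\)
depending only on \(\alpha\) and \(D,\) so that the following holds. For
\(\kappa\in\{1,2\},\) \(n\ge2,\) any L\'evy process with
\(\norm L\le K,\) and any \(\P\in\T^\alpha_\kappa(L,D),\)
\[\sup_{t\in[0,1]}\E\abs{\widehat r_t-r_t}^\kappa\le C(\alpha,D,K)\,\rho_n(L)^\kappa.\]
The same bound thus holds for \(\E\norm{\widehat r-r}_\kappa^\kappa.\)
\end{theorem}

We next show that the rate cannot be improved. The main step is an
information inequality, which applies to any pair of deterministic
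clocks. For \(a:[0,1]\to[\frac12,2],\) let \(P_a\) be the law of the
observations when \(X_0=0,\) and the noise is i.i.d.\ standard Gaussian,
independent of \(X.\)

\begin{proposition}\label{prop:tv}
Let \(L\) be \(\gamma\)-diffuse, and \(n\ge1+\norm L.\) For measurable
\(a^0,a^1:[0,1]\to[\frac12,2],\) set \(g=a^1-a^0,\)
\(G_t=\int_0^tg,\) and \(\norm G_n^2=n^{-1}\sum_{j<n}G_{j/n}^2.\) Then
\[\norm{P_{a^1}-P_{a^0}}_{TV}\le C(\gamma)\left(\sqrt N\norm g_2
+\sqrt n\,\abs{b_n}\left(\frac{\norm g_2}N\wedge\norm G_n\right)\right).\]
\end{proposition}

\begin{theorem}\label{thm:lower}
Let \(\alpha>0,\) \(D\ge3,\) \(L\) be \(\gamma\)-diffuse, and
\(n\ge1+\norm L.\) There is \(\epsilon>0,\) depending only on \(\alpha\)
and \(\gamma,\) such that for any estimate \(r^*,\) which may depend on
\(L,\) and any \(t\in[0,1],\)
\[\sup_{\T_0^\alpha(L,D)}\P\bigl(\abs{r_t^*-r_t}\ge\epsilon\rho_n(L)\bigr)\ge\tfrac14,
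\qquad
\sup_{\T_0^\alpha(L,D)}\E\norm{r^*-r}_1\ge\epsilon\rho_n(L).\]
\end{theorem}

Together, these theorems determine the minimax rate. In the following,
the risk may be either \((\E\abs{r_t^*-r_t}^\kappa)^{1/\kappa}\) or
\((\E\norm{r^*-r}_\kappa^\kappa)^{1/\kappa}.\)

\begin{corollary}\label{cor:minimax}
Let \(\alpha>0,\) \(D\ge3,\) \(\kappa\in\{1,2\},\) and let \(L\) be any
L\'evy process.
\begin{enumerate}
\item If \(L\) is diffuse, the minimax risk over
\(\T^\alpha_\kappa(L,D)\) is of order \(\rho_n(L).\)
\item For any \(\lambda\in(0,\frac12],\) the minimax risk over
\(\bigcup_{L'\in\mathcal U_\lambda(L)}\T^\alpha_\kappa(L',D)\) is of
order \(\rho_n(L).\)
\item The minimax risk over \(\T^\alpha_\kappa(L,D)\) tends to zero if
and only if \(L\) is neither zero nor a compound Poisson process.
\end{enumerate}
In (i) and (ii), the rate is attained by \(\widehat r.\)
\end{corollary}

We can now read off the rate for particular models. When \(c>0,\) we
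have \(N\asymp\sqrt n,\) and \(b_n^2=O(N)\) by Lemma~\ref{lem:h}(iii).
We recover the rate of \citet{bull}, now for all \(\alpha>0,\) and find
that it is optimal for each such \(L\) individually.

Suppose instead that \(c=0,\) and \(\nu\) has density
\(k_\pm\abs x^{-1-\beta}e^{-\lambda_\pm\abs x}\) on \(\pm x>0,\) where
\(k_++k_->0\) and \(\lambda_\pm>0.\) Then
\(N\asymp n^{\beta/(2+\beta)}\) for \(\beta\in(0,2),\) and
\(N\asymp\log n\) for \(\beta=0.\) When \(\beta<1,\) write
\(b_0=b-\int_{\abs x\le1}x\,\nu(dx)\) for the true drift. We have
\(b(u)\to b_0\) if \(\beta<1,\) and \(\abs{b(u)}\asymp\log u\) if
\(\beta=1\) and \(k_+\ne k_-.\) In the other cases, and when \(b_0=0,\)
we have \(b(u)=O(u^{\beta-1}).\) The resulting rates are given in
Table~\ref{tab:rates}.

\begin{table}[ht]
\centering
\begin{tabular}{ll}
\toprule
L\'evy process & \(\rho_n(L)\)\\
\midrule
\(c>0,\) any jumps & \(n^{-\alpha/(4\alpha+2)}\)\\[2pt]
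\(1<\beta<2\); or \(\beta=1,\ k_+=k_-\) & \(n^{-\alpha\beta/((2+\beta)(2\alpha+1))}\)\\[2pt]
\(\beta=1,\ k_+\ne k_-\) & \((n^{1/3}\log^2n)^{-\alpha/(2\alpha+1)}\)\\[2pt]
\(1/(1+\alpha)\le\beta<1,\ b_0\ne0\) & \(n^{-\alpha(2-\beta)/((2+\beta)(2\alpha+1))}\)\\[2pt]
\(0\le\beta\le1/(1+\alpha),\ b_0\ne0\) & \(n^{-\alpha/(2\alpha+3)}\)\\[2pt]
\(0<\beta<1,\ b_0=0\) & \(n^{-\alpha\beta/((2+\beta)(2\alpha+1))}\)\\[2pt]
\(\beta=0,\ b_0=0\) & \((\log n)^{-\alpha/(2\alpha+1)}\)\\
\bottomrule
\end{tabular}
\caption{Minimax rates. All rows but the first have \(c=0.\)}
\label{tab:rates}
\end{table}

The rate is thus not monotone in the jump activity. Among the processes
in the table with drift, the hardest are those close to Cauchy; the
normal inverse Gaussian model has the same rate,
\(n^{-\alpha/(6\alpha+3)}.\) For the variance gamma model, where
\(\beta=0,\) the rate is polynomial with drift, and only logarithmic
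without it. These gains depend on the drift running on the same clock as
the jumps, as \eqref{eq:model} requires. That jumps of low activity
leave the drift easier to see is known in noiseless parametric models
\citep{aj}.

Finally, we show that Theorem~\ref{thm:lower} is false without some
condition on \(L.\)

\begin{proposition}\label{prop:lattice}
Let \(\alpha=1.\) There is a L\'evy process \(L,\) and a sequence of
sample sizes \(n\) along which \(\rho_n(L)\asymp n^{-1/6},\) while an
estimate depending on \(L\) satisfies
\(r_0^*-r_0=O_p(n^{-3/16}\sqrt{\log n}),\) uniformly over
\(\T_0^1(L,D).\)
\end{proposition}

For a known process which is not diffuse, the rate can thus depend on
the arithmetic of the jump sizes, and we do not determine it.
Corollary~\ref{cor:minimax}(ii) shows that any such gain is lost under
an arbitrarily small relative uncertainty in those sizes.

\section{Proofs}
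\label{sec:proofs}

Section~\ref{sec:pre} analyses the stages of our estimate, and
Section~\ref{sec:rates} proves the results above. The proofs of the
technical lemmas are collected in Section~\ref{sec:tech}.

\subsection{Proofs on preliminary estimates}
\label{sec:pre}

We work in the setting of Theorem~\ref{thm:upper}. Constants written
\(C,C_0,C_1,\dots\) depend only on \(\alpha\) and \(D.\) Those implied
by \(O,\lesssim\) and \(\asymp,\) or by the words ``small enough'', may
also depend on \(K,\eta\) and \(\theta.\) We write \(\E_k\) for
expectation given \(\F_{k\delta}.\)

Let \(T^t\) be the Taylor polynomial of \(a\) at \(t,\) of degree \(p.\)
By the integral form of the remainder,
\begin{equation}\label{eq:taylor}
\E[\abs{a_s-T^t(s)}^{2\kappa}]^{1/2\kappa}\le D\abs{s-t}^\alpha,
\end{equation}
and for \(s\ge t\) the same holds conditionally on \(\F_t.\)

To each scale \(\delta\) we attach the deterministic quantities
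\begin{gather*}
A=\int_0^\delta\psi(f(s))\,ds,\qquad B=b(v)v\delta/2,\qquad\HH=\delta H(v),\\
S=1+\abs B,\qquad\Theta(\delta)=\HH+\abs B\delta^\alpha,
\end{gather*}
and the random variables
\[e_k=Z_k-B\overline a_k,\qquad\Lambda_k(w)=\int_0^\delta\psi(wf(s))a_{k\delta+s}\,ds.\]
We will show that \(\widehat\Theta\) estimates \(\Theta,\) and
\(\widehat F_t\) estimates \(Aa_t.\) We first state four technical
lemmas.

\begin{lemma}\label{lem:h}
For any L\'evy process:
\begin{enumerate}
\item \(H(u)\) is non-decreasing, and \(H(u)/u^2\) is non-increasing;
\item \(\abs{\psi(w)-iwb(u)}\le2(1\vee w^2/u^2)H(u);\) and
\item for \(v\le u,\) \(v^2\abs{b(v)-b(u)}^2\le H(v)H(u).\)
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:poly}
There is \(C_0\ge1,\) depending only on \(p,\) with the following
property. Let \(W\subseteq[0,1]\) be an interval of length at least
\(10(p+1)\delta,\) and \(P\) a complex polynomial. Then
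\(\sup_W\abs P\le C_0\norm{\overline P}_*.\) Also
\(\sup_W\abs P\le C_0\max_k\abs{\overline P_k},\) when \(k\) ranges over
any set containing at least half the blocks in \(W.\)
\end{lemma}

\begin{lemma}\label{lem:block}
We have:
\begin{enumerate}
\item \(\abs{A-iB}\le2\HH,\) and \(-\Re A\ge\HH/30-O(\delta);\)
\item \(\E_k[1\wedge e_k^2]\le4D(\HH+\eta^2).\)
\end{enumerate}
If \(\HH,\eta^2\le1/C,\) there are also \(\F_{(k+1)\delta}\)-measurable
variables \(\Gamma_k(w),\) \(\abs w\le2^{p+1},\) with
\(\abs{\Gamma_k(w)}\le C\eta^2\) and \(\Re\Gamma_k(w)\le0,\) such that:
\begin{enumerate}
\setcounter{enumi}{2}
\item \(\exp(iwZ_k-\Lambda_k(w)-\Gamma_k(w))\) is bounded by \(C,\) and
has \(\E_k\)-mean one;
\item \(\E\abs{\Gamma_k(1)+V_k}^2\lesssim\ell^{-1}+\delta,\) and
\(\E\abs{\Lambda_k(1)-A\overline a_k}^2\lesssim\delta^{2(\alpha\wedge1)}.\)
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:scales}
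Let \(\delta\le1\) be a scale, and \(h(\delta)=(\delta/S^2)^{1/(2\alpha+1)}.\)
\begin{enumerate}
\item We have \(\delta\le\Theta(\delta)\lesssim n\delta^2.\) For smaller
scales, \(\Theta(\delta)\le C_2\Theta(\delta/2)\) with
\(C_2=6\cdot2^\alpha,\) and \(\Theta(2^{-j}\delta)\le2^{1-j}\Theta(\delta).\)
\item If \(\Theta(\delta)\asymp1,\) then
\(\delta\lesssim h(\delta)\lesssim h_n.\) If also \(\delta\) is small
enough, then \(\abs A\asymp S.\)
\end{enumerate}
\end{lemma}

In the next two lemmas, \(\eta_0\in(0,1)\) is a sufficiently small
constant, depending only on \(\alpha\) and \(D.\) We begin with the
statistics used to choose the scale.

\begin{lemma}\label{lem:select}
There is \(C_1\ge1\) such that, if \(\HH,\eta^2\le\eta_0\) and
\(\delta\) is small enough, then outside an event of probability
\(O(\delta^{2\alpha}),\) we have \(1+M\asymp S\) and
\[\Theta(\delta)/C_1-C_1\eta^2\le\widehat\Theta(\delta)\le C_1\Theta(\delta)+C_1\eta^2.\]
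\end{lemma}

\begin{proof}
By Lemma~\ref{lem:block}(ii), each event \(\abs{e_k}>1\) has conditional
probability at most \(\frac14.\) By Azuma's inequality, outside an event
of probability exponentially small in \(1/\delta,\) more than half of
the \(\abs{e_k}\) are at most one. Then
\begin{equation}\label{eq:median}
\abs B/D-1\le M\le D\abs B+1,
\end{equation}
and so \(1+M\asymp S.\)

We next consider \(Q.\) Lemma~\ref{lem:block}(ii) gives
\begin{equation}\label{eq:cosup}
\E_k[1-\cos(\nabla e_k)]\le C(\HH+\eta^2).
\end{equation}
For a lower bound, define
\[\Gamma=\sum_{j=0}^{p+1}\bigl(\Lambda_{k+j}(c_j)-ic_jB\overline a_{k+j}+\Gamma_{k+j}(c_j)\bigr).\]
By Lemma~\ref{lem:h}(ii), \(\abs\Gamma\le C(\HH+\eta^2).\) All the terms
have non-positive real part, so keeping only \(\Lambda_k(1),\)
\[-\Re\Gamma\ge-\Re A/D\ge\HH/(30D)-O(\delta).\]
By Lemma~\ref{lem:block}(iii), \(\E_k[\exp(i\nabla e_k-\Gamma)]=1,\) so
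\[\E_k[1-e^{i\nabla e_k}]=\E_k[e^{i\nabla e_k}(e^{-\Gamma}-1)].\]
The right side differs from \(-\E_k\Gamma\) by at most
\(\E_k[\abs\Gamma\abs{e^{i\nabla e_k}-1}+\abs\Gamma^2],\) which is at
most \(C(\HH+\eta^2)^{3/2}\) by \eqref{eq:cosup}. As \(\eta_0\) is
small, we obtain
\begin{equation}\label{eq:coslow}
\E_k[1-\cos(\nabla e_k)]\ge\HH/(60D)-C\eta^2-O(\delta).
\end{equation}

The block averages of a polynomial are a polynomial in \(k,\) and so are
annihilated by \(\nabla.\) Hence by \eqref{eq:taylor},
\(\E_k\abs{\nabla Z_k-\nabla e_k}\le C\abs B\delta^\alpha.\) The terms
of \(Q\) are bounded, and use disjoint groups of blocks. By Azuma's
inequality, outside an exponentially unlikely event, \(Q\) is within
\(\eta^2\) of the average of their conditional means. For small enough
\(\delta,\) \eqref{eq:cosup} and \eqref{eq:coslow} then give
\[\HH/(60D)-C\abs B\delta^\alpha-C\eta^2\le Q\le C\Theta(\delta)+C\eta^2.\]
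Since \(Q\ge0,\) the lower bound remains true when multiplied by any
constant in \((0,1].\) We multiply it by \(1/(2CD),\) and add
\(\delta^\alpha\) times \eqref{eq:median}, to obtain the result.
\end{proof}

We now bound the error of the local fits.

\begin{lemma}\label{lem:fit}
Fix a scale \(\delta,\) and a small enough dyadic bandwidth
\(h\ge10(p+1)\delta.\) Set \(m=h/\delta,\) and suppose that
\(\HH,\eta^2\le\eta_0,\) \(m\lesssim\ell,\) and
\(Sh^\alpha\lesssim m^{-1/2}.\) Then
\[\sup_{t\in[0,1]}\E\abs{\widehat F_t-Aa_t}^\kappa\lesssim m^{-\kappa/2}.\]
\end{lemma}

\begin{proof}
Let \(W\) be the window containing \(t,\) and \(T\) the Taylor
polynomial of \(a\) at its left endpoint. As
\(\abs{Aa_t}\lesssim S\lesssim h^{-\alpha},\) the target lies in the
disc onto which we project. Projection thus cannot increase the error.

We first study the pilot. Let \(E_j\) be the event
\(BT\in\mathcal P_j.\) If it fails, then more than an eighth of the
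blocks in \(W_j\) have \(\abs{e_k}>\tau_0/2,\) or more than an eighth
have \(\abs B\abs{\overline a_k-\overline T_k}>\tau_j/2.\) Each event
\(\abs{e_k}>\tau_0/2\) has conditional probability at most
\(\frac1{16},\) by Lemma~\ref{lem:block}(ii). By Azuma's inequality, the
first possibility thus has probability exponentially small in \(2^jm.\)
By Markov's inequality and \eqref{eq:taylor}, the second has probability
\(O((S(2^jh)^\alpha/\tau_j)^{2\kappa}).\) We conclude that
\begin{equation}\label{eq:ej}
\P(E_j^c)\lesssim m^{-\kappa}2^{-2\kappa j(\alpha+1)}.
\end{equation}

Let \(j_*\in\{0,\dots,j_1+1\}\) be least such that \(E_j\) holds for all
\(j_*\le j\le j_1.\) If \(j_*\le j_1,\) both \(\widetilde P\) and \(BT\)
lie in \(\mathcal P_{j_*}.\) Their block averages then differ by at most
\(2\tau_{j_*}\) on half the blocks in \(W_{j_*},\) so by
Lemma~\ref{lem:poly},
\begin{equation}\label{eq:pilot}
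\sup_W\abs{\widetilde P-BT}\le2C_0\tau_{j_*}.
\end{equation}
Using Lemma~\ref{lem:block}(i), we deduce the crude bound
\begin{equation}\label{eq:crude}
\abs{\widehat F_t-Aa_t}\lesssim\tau_{j_*}+S\abs{T(t)-a_t}.
\end{equation}
This holds also when \(j_*=j_1+1,\) as the error is always at most
\(2h^{-(2\alpha+1)}.\)

Let \(E\) be the event that \(j_*=0,\) and the average of
\(\abs{\overline a_k-\overline T_k}\) over the blocks in \(W\) is at
most one. The latter condition fails with probability
\(O(h^{2\alpha})=O(m^{-1}).\) By \eqref{eq:taylor}, \eqref{eq:ej} and
\eqref{eq:crude},
\[\E[\abs{\widehat F_t-Aa_t}^\kappa1(E^c)]\lesssim
(Sh^\alpha)^\kappa+m^{-1}+m^{-\kappa}\sum_{j\ge1}2^{-\kappa j}\lesssim m^{-\kappa/2}.\]

It remains to study the refined fit on \(E.\) There
\(\sup_W\abs T\le C_0(D+1),\) by Lemma~\ref{lem:poly}. Using
\eqref{eq:pilot}, and that \(\eta_0\) is small,
\[\sup_W\abs{AT-i\widetilde P}\le2C_0\tau_0+2\HH C_0(D+1)\le1/(4C_0).\]
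Thus \(AT\) is a candidate in \eqref{eq:fit}, and every candidate has
the form \(P=AT-R,\) with \(\sup_W\abs R\le1/(2C_0).\) Define
\begin{align*}
\xi_k&=\exp(iZ_k-\Lambda_k(1)-\Gamma_k(1))-1,\\
\zeta_k&=\Lambda_k(1)-A\overline T_k+\Gamma_k(1)+V_k.
\end{align*}
The terms in \eqref{eq:fit} can then be written as
\begin{equation}\label{eq:terms}
(e^{\overline R_k}-1)+\xi_ke^{\overline R_k}+(1+\xi_k)e^{\overline R_k}(e^{\zeta_k}-1).
\end{equation}
The sequence \(e^{\overline R_k}\) is bounded, and has bounded total
variation, as \(R\) is a bounded polynomial. By Abel summation, the
second term thus has norm \(O(\norm\xi_*).\) On \(E,\) we have
\(\Re\zeta_k\le C,\) so the third term is \(O(\abs{\zeta_k}).\) Hence,
uniformly over candidates, the criterion \eqref{eq:fit} equals
\[\norm{e^{\overline R}-1}_*+O(\Xi),\qquad
\Xi=\norm\xi_*+\frac1m\sum_k\abs{\zeta_k},\]
where the sum is over blocks in \(W.\) By Lemma~\ref{lem:poly},
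\[\norm{e^{\overline R}-1}_*\ge\sup_W\abs R/C_0-\sup_W\abs R^2\ge\sup_W\abs R/(2C_0).\]
Comparing \(\widehat P\) with the candidate \(AT,\) for which \(R=0,\)
we obtain \(\sup_W\abs{\widehat P-AT}\lesssim\Xi.\)

The \(\xi_k\) are bounded martingale differences, so
\(\E\norm\xi_*^2\lesssim1/m\) by Doob's inequality. By
Lemma~\ref{lem:block}(iv) and \eqref{eq:taylor},
\[\E\abs{\zeta_k}^2\lesssim\delta^{2(\alpha\wedge1)}+(Sh^\alpha)^2+\ell^{-1}+\delta\lesssim1/m,\]
since \(\delta\le1/m\) and \(\delta^\alpha\le Sh^\alpha.\) Thus
\(\E\Xi^2\lesssim1/m.\) On \(E,\) we have
\(\abs{\widehat F_t-Aa_t}\lesssim\Xi+S\abs{T(t)-a_t},\) and the result
follows.
\end{proof}

\subsection{Proofs of convergence rates}
\label{sec:rates}

We can now prove the upper bound.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
We choose
\[\theta=\eta_0/(2C_1C_2),\qquad\eta^2=\theta/(2C_1).\]
Let \(\delta_*\) be the smallest scale with
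\(\Theta(\delta_*)\ge2C_1\theta.\) By Lemma~\ref{lem:scales}(i), we have
\(\delta_*\le1\) and \(\Theta(\delta_*)\asymp1,\) so
\(\delta_*\lesssim h_n\) by part (ii). As \(\widehat r_t\) and \(r_t\)
lie in \([0,D^2],\) we may assume that \(h_n\) is smaller than any given
constant. Then \(\delta_*\) is small, \(n\) is large, and
\(\delta_*\) is not the smallest scale, since
\(\Theta(2/n)\lesssim1/n.\) It follows that
\(\Theta(\delta)\le2C_1C_2\theta=\eta_0\) for all \(\delta\le\delta_*.\)

The conclusions of Lemma~\ref{lem:select} therefore hold at all scales
\(\delta\le\delta_*,\) outside an event of probability
\(O(\delta_*^{2\alpha})=O(\rho_n(L)^2).\) That event makes a negligible
contribution to the risk. On its complement,
\(\widehat\Theta(\delta_*)\ge\theta,\) so
\[\widehat\delta\le\delta_*,\qquad\Theta(\widehat\delta)\ge\theta/(2C_1),
\qquad\widehat h\asymp h(\widehat\delta),\]
where the last claim uses Lemma~\ref{lem:scales}(ii). By
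Lemma~\ref{lem:scales}(i), only a bounded number of deterministic pairs
\((\delta,h)\) satisfy these conditions. It is enough to bound the risk
for each of them.

For such a pair, \(h\lesssim h_n,\) \(\abs A\asymp S,\) and
\(Sh^\alpha\asymp m^{-1/2}.\) We also have
\(n\delta^2\gtrsim\Theta(\delta)\gtrsim1,\) so
\(m\le1/\delta\lesssim\ell.\) Setting \(x_t=\abs{\widehat F_t}/\abs A,\)
Lemma~\ref{lem:fit} then gives
\[\sup_t\E\abs{x_t-a_t}^\kappa\lesssim(m^{-1/2}/S)^\kappa\lesssim h^{\alpha\kappa}\lesssim\rho_n(L)^\kappa.\]
Finally, since \(\int_0^1a\ge1/D,\) and \(\widehat r_t\) is truncated at
\(D^2,\)
\[\abs{\widehat r_t-r_t}\lesssim\abs{x_t-a_t}+\int_0^1\abs{x_s-a_s}\,ds,\]
as we see by considering whether or not the last integral exceeds
\(1/(2D).\)
\end{proof}

We turn to the lower bound. In the setting of
Proposition~\ref{prop:tv}, implied constants will depend only on
\(\gamma.\) We write \(u=u_n,\) and note that \(H(1)\le n,\) so
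\(u\ge1\) and \(N\le n.\) For \(1\le j<n,\) set
\[\mathbf 1_j=(1_{l\ge j})_{l=0}^{n-1},\qquad g_j=\int_{(j-1)/n}^{j/n}g,
\qquad x_*=\frac1u\sqrt{\frac\gamma{40}}.\]
Then \(\sum_jg_j^2\le\norm g_2^2/n.\) The key step is the following
lemma. It represents a shift of the price from time \(j/n\) onwards by a
weight, and shows that the weights at distant times are nearly
uncorrelated.

\begin{lemma}\label{lem:shift}
Let \(a:[0,1]\to[\frac12,2].\) We can realise \(Y\sim P_a\) on a space
carrying random entire functions \(J_j(z),\) \(1\le j<n,\) with
\(J_j(0)=1,\) such that:
\begin{enumerate}
\item \(\E\phi(Y+x\mathbf 1_j)=\E[\phi(Y)J_j(x)],\) for bounded
measurable \(\phi,\) and real \(\abs x\le x_*;\)
\item for complex \(\abs z\le x_*,\) we have
\(\E\abs{J_j(z)}^2\lesssim1,\) and
\[\E\abs[\Big]{\sum_jg_j(J_j(z)-1)}^2\lesssim\norm g_2^2/N.\]
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:tv}]
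Let \(\phi:\R^n\to[-1,1]\) be smooth, with bounded derivatives, and set
\(a^\lambda=a^0+\lambda g.\) It suffices to bound the derivative of
\(\E\phi(Y)\) under \(P_{a^\lambda},\) uniformly over \(\phi\) and
\(\lambda\in[0,1].\) The increments of \(X\) are independent, and the
\(j\)-th is distributed as \(L\) at time
\(t_j=\int_{(j-1)/n}^{j/n}a^\lambda.\) Since
\(dt_j/d\lambda=g_j,\) we have
\[\frac d{d\lambda}\E\phi(Y)=\mathcal L\Phi(0),\qquad
\Phi(x)=\sum_jg_j\E[\phi(Y+x\mathbf 1_j)-\phi(Y)],\]
where \(\mathcal L\) is the generator of \(L.\) With \(u'=2/x_*,\) we
split this derivative into three terms,
\begin{align*}
\mathcal L\Phi(0)&=b_n\Phi'(0)+\int_{\abs x>1/u'}\Phi(x)\,\nu(dx)\\
&\quad+\Bigl[(b(u')-b_n)\Phi'(0)+\tfrac12c\Phi''(0)
+\int_{\abs x\le1/u'}(\Phi(x)-x\Phi'(0))\,\nu(dx)\Bigr].
\end{align*}
By Lemma~\ref{lem:h}, \(H(u')\lesssim N\) and
\(\abs{b(u')-b_n}\lesssim N/u.\)

By Lemma~\ref{lem:shift}, \(\Phi\) extends to a holomorphic function on
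the disc \(\abs z<x_*,\) which vanishes at zero and is bounded by
\(O(\norm g_2/\sqrt N).\) Cauchy's estimates then give, for
\(\abs x\le x_*/2,\)
\[\frac{\abs{\Phi'(0)}}u,\ \frac{\abs{\Phi''(0)}}{u^2},\
\frac{\abs{\Phi(x)-x\Phi'(0)}}{u^2x^2}\ \lesssim\ \frac{\norm g_2}{\sqrt N}.\]
The bracketed term is therefore \(O(\sqrt N\norm g_2).\)

Since \(u/\sqrt N=\sqrt n/N,\) we also have
\(\abs{\Phi'(0)}\lesssim\sqrt n\norm g_2/N.\) Alternatively, Gaussian
integration by parts gives
\[\Phi'(0)=\E\Bigl[\phi(Y)\sum_jG_{j/n}\varepsilon_j\Bigr],\]
so \(\abs{\Phi'(0)}\le\sqrt n\norm G_n.\) These two bounds control the
first term.

For the second term, let \(\Pi_j\) count the jumps larger than \(1/u'\)
in the \(j\)-th increment. By Mecke's formula for Poisson processes,
\[\int_{\abs x>1/u'}\Phi(x)\,\nu(dx)=\E\Bigl[\phi(Y)\sum_j\frac{g_j}{t_j}(\Pi_j-\E\Pi_j)\Bigr].\]
The \(\Pi_j\) are independent, with variance at most \(t_jH(u'),\) and
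\(t_j\ge1/(2n).\) By Cauchy--Schwarz, this term is also
\(O(\sqrt N\norm g_2).\)
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Implied constants now depend on \(\alpha\) and \(\gamma.\) Set
\(h=h_n\le1.\) We first note that \(h\ge1/(5n).\) Indeed,
Lemma~\ref{lem:h}(iii) gives \(\abs{b_n}\le\abs b+\sqrt{H(1)N}\le2n,\)
so if \(h\le1/n,\) then \(1\le hI_n(h)\le5nh.\)

Let \(g\) be smooth, supported on an interval of length at most \(h,\)
with \(\int_0^1g=0,\) and
\(\sup\abs{g^{(l)}}\lesssim\epsilon_0h^{\alpha-l}\) for \(l\le p+1.\)
Then \(G\) is supported on the same interval, so
\[\norm g_2\lesssim\epsilon_0h^{\alpha+1/2},\qquad\norm G_n\lesssim\epsilon_0h^{\alpha+3/2}.\]
By Proposition~\ref{prop:tv}, two rate functions differing by \(g\) give
laws at total variation distance
\[O\bigl(\epsilon_0h^{\alpha+1/2}I_n(h)^{1/2}\bigr)=O(\epsilon_0).\]
We fix \(\epsilon_0\) small enough that this is at most \(\frac12.\) We
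also take it small enough that one plus any sum of such functions, with
disjoint supports, takes values in \([\frac12,2]\) and lies in our
model.

For any \(t\in[0,1],\) we can choose \(g\) with
\(g(t)\asymp\epsilon_0h^\alpha,\) as the difference of a bump at \(t\)
and a nearby bump. Comparing \(1\) with \(1+g\) gives the pointwise
bound. For the \(L^1\) bound, take \(\lfloor1/h\rfloor\) disjointly
supported translates of one such \(g,\) with
\(\norm g_1\asymp\epsilon_0h^{\alpha+1},\) and apply Assouad's lemma to
the sums over their subsets \citep[Chapter~2]{tsybakov}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:minimax}]
Part (i) is immediate from the two theorems.

For part (ii), let \(L'\in\mathcal U_\lambda(L),\) and mark its
quantities with primes. We have \(H'\asymp H,\) so \(u_n'\asymp u_n\)
and \(N'\asymp N.\) As \(\E\xi=1,\)
\[b'(u)-b(u)=\int_\R\E[\xi x(1_{\abs{\xi x}\le1/u}-1_{\abs x\le1/u})]\,\nu(dx).\]
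The integrand vanishes unless \(\frac23\le u\abs x\le2,\) so this is
\(O(H(u)/u).\) In particular \(\norm{L'}\lesssim1+\norm L,\) and by
Lemma~\ref{lem:h}(iii), \(\abs{b_n'-b_n}\lesssim N/u_n.\) Then
\(n\abs{b_n'-b_n}^2/N^2\lesssim N,\) so \(I_n'\asymp I_n,\) and
\(\rho_n(L')\asymp\rho_n(L)\) uniformly in \(L'.\) The upper bound thus
follows from Theorem~\ref{thm:upper}.

When \(\xi\) is uniform on \([1-\lambda,1+\lambda],\) the process \(L'\)
is \((\lambda^2/5)\)-diffuse: we take \(\mu\) to be a truncation of the
image of \(\nu\) under \(x\mapsto(x,\lambda\abs x).\) The lower bound
then follows from Theorem~\ref{thm:lower}.

For part (iii), if \(H\) is unbounded then \(N\to\infty,\) and
\(\rho_n(L)\to0.\) Otherwise \(c=0\) and \(\nu\) is finite, so \(L\) is
diffuse, \(N\asymp1,\) and \(b_n=b_0+O(n^{-1/2}).\) Then
\(\rho_n(L)\to0\) if and only if \(b_0\ne0,\) and we can apply part (i).
\end{proof}

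\begin{proof}[Proof of Proposition~\ref{prop:lattice}]
Set \(x_k=2^{-k!},\) \(b=1\) and \(c=0,\) and let \(\nu\) place mass
\(x_k^{-7/4}\) at each of \(\pm x_k,\) \(k\ge1.\) We take
\(n=x_k^{-7}.\) The jumps of size at least \(x_k\) are multiples of
\(x_k,\) and have total rate of order \(n^{1/4}.\) The smaller jumps
form a martingale, whose variance decays faster than any power of \(n.\)
Hence \(u_n\asymp n^{3/8},\) \(N\asymp n^{1/4}\) and \(b_n=1,\) giving
\(\rho_n(L)\asymp n^{-1/6}.\)

Let \(\ell=\lceil n^{3/4}/\log n\rceil,\) \(j_0=\lceil n^{13/16}\rceil,\)
and \(h=j_0/n.\) With probability tending to one, no jump of size at
least \(x_k\) occurs in \([0,\ell/n]\) or \([h,h+\ell/n].\) On this
event,
\[\frac1\ell\sum_{j<\ell}(Y_{j_0+j}-Y_j)=hr_0+O(h^2)+O_p(\ell^{-1/2})\pmod{x_k}.\]
The terms on the right are \(o_p(x_k),\) as \(h\asymp n^{-3/16}\) and
\(x_k=n^{-1/7}.\) We may therefore reduce the left side to
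\((-x_k/2,x_k/2],\) and divide by \(h.\) This estimates \(r_0\) with
error \(O_p(h+\ell^{-1/2}/h)=O_p(n^{-3/16}\sqrt{\log n}).\)
\end{proof}

\subsection{Technical proofs}
\label{sec:tech}

We start with the lemmas used for the upper bound.

\begin{proof}[Proof of Lemma~\ref{lem:h}]
Part (i) is clear. For part (ii), we move the truncation in \(\psi\) to
\(1/u,\) obtaining the bound
\[\tfrac12w^2\Bigl(c+\int_{\abs x\le1/u}x^2\,\nu(dx)\Bigr)+2\nu(\abs x>1/u).\]
For part (iii), by Cauchy--Schwarz,
\[\Bigl(\int_{1/u<\abs x\le1/v}\abs x\,\nu(dx)\Bigr)^2
\le\nu(\abs x>1/u)\int_{\abs x\le1/v}x^2\,\nu(dx)\le\frac{H(u)H(v)}{v^2}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:poly}]
We may assume \(P\) is real. The interval contains \(m'\ge8(p+1)\)
blocks, and has length at most \((m'+2)\delta.\) The average of
\(\overline P_k\) over a run of consecutive blocks is a value of \(P\)
within that run. By Lagrange interpolation, it thus suffices to bound
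such averages on \(p+1\) runs, separated by a fixed fraction of the
length of \(W.\)

For the first claim, take alternate runs among \(2p+1\) consecutive runs
of \(\lfloor m'/(2p+1)\rfloor\) blocks. Each average is at most a
constant times \(\norm{\overline P}_*.\) For the second, take every
\(\lfloor m'/(2p+2)\rfloor\)-th block of the given set.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:block}]
(i) The first bound follows from Lemma~\ref{lem:h}(ii). For the second,
we note that for \(\abs y\le1,\)
\[\frac1\ell\sum_{j=1}^\ell(1-\cos jy)\ge\frac{1\wedge\ell^2y^2}{15}.\]
When \(\ell\abs y\le\pi,\) this follows from
\(1-\cos x\ge2x^2/\pi^2.\) Otherwise it follows from
\(\abs{\sum_j\cos jy}\le1/\abs{\sin(y/2)}\le0.7\ell.\) We apply this
bound with \(y=qx,\) \(\abs x\le1,\) to obtain
\[-\Re A\ge-\frac\delta{2\ell}\sum_{j=1}^\ell\Re\psi(jq)
\ge\frac\delta{30}\bigl(H(v)-1-\nu(\abs x>1)\bigr).\]

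(ii) We can write \(X\) as the sum of \(X_0+b(v)\int_0^ta,\) its jumps
larger than \(1/v,\) and a martingale. The first part contributes
\(B\overline a_k\) to \eqref{eq:z}. The second contributes with
conditional probability at most \(D\delta\nu(\abs x>1/v).\) The
contribution of the third has conditional variance at most
\(D\delta v^2(c+\int_{\abs x\le1/v}x^2\,\nu(dx)),\) and that of the
noise at most \(2D\eta^2.\) The claim follows.

(iii) Let \(\chi_j(w)=\E[e^{iw\varepsilon_j}\mid\F_{j/n}],\) and
\(\sigma_j^2=\E[\varepsilon_j^2\mid\F_{j/n}].\) For \(\abs w\le1/C,\)
\begin{equation}\label{eq:chi}
\abs{\log\chi_j(w)+\tfrac12\sigma_j^2w^2}\le C\abs w^3.
\end{equation}
We set \(\Gamma_k(w)=\sum_j\log\chi_j(\pm wq),\) with the indices and
signs of the noise terms in \eqref{eq:z}. It has the stated bounds, as
\(\ell q^2=\eta^2.\)

The variable in (iii) is then a product of two kinds of factor. The
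first are \(e^{\pm iwq\varepsilon_j}/\chi_j(\pm wq),\) which have mean
one given \(\F_{j/n}.\) The second are the ratios, over
\([j,j+1]/n,\) of the process
\(\exp(iw\int f\,dX-\int\psi(wf)a\,ds).\) This process is a local
\(\F_t^+\)-martingale \citep[Corollary~II.2.48]{js}, and is bounded by
Lemma~\ref{lem:h}(ii). These factors thus have mean one given
\(\F_{j/n}^+,\) and the claim follows by successive conditioning.

(iv) Set \(V^0=\frac12q^2\sum_j\sigma_j^2\le1,\) summing over the block.
By \eqref{eq:chi}, \(\Gamma_k(1)=-V^0+O(\ell^{-1/2}).\) Let
\(V_k^\varepsilon\) be \(V_k\) computed from the noise alone. Before
truncation, it differs from \(V^0\) by \(q^2\) times a sum of
\(O(\ell)\) martingale differences with bounded variance. Hence
\(\E\abs{V_k^\varepsilon-V^0}^2\lesssim1/\ell.\)

The map \(y\mapsto1\wedge\abs y^2\) is bounded and Lipschitz on
\(\R^\ell,\) so
\[\abs{V_k-V_k^\varepsilon}^2\lesssim1\wedge\sum_j(X_{(j+1)/n}-X_{j/n})^2.\]
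The right side has mean \(O(\delta),\) as a jump larger than one has
probability \(O(\delta),\) and the rest of each increment has second
moment \(O(1/n).\) This proves the first bound. For the second,
\[\Lambda_k(1)-A\overline a_k=\int_0^\delta\Bigl(\psi(f(s))-\frac{2Af(s)}{v\delta}\Bigr)
(a_{k\delta+s}-a_{k\delta})\,ds,\]
since the first factor integrates to zero. That factor has \(L^1\) norm
at most \(4\HH,\) by Lemma~\ref{lem:h}(ii) and part (i), so we may
conclude using Definition~\ref{def:model}(ii).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:scales}]
(i) Recall that \(v^2=\eta^2n\delta/2.\) Comparing \(v\) with one in
Lemma~\ref{lem:h}, we have \(H(v)+v\abs{b(v)}\lesssim1+v^2,\) which
gives the first claim. The same lemma shows that
\[\HH(\delta)\le4\HH(\delta/2),\qquad
\abs{B(\delta)}\le2^{3/2}\abs{B(\delta/2)}+2\HH(\delta/2),\]
and that
\[\HH(2^{-j}\delta)\le2^{-j}\HH(\delta),\qquad
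\abs{B(2^{-j}\delta)}\le2^{-j}(\abs{B(\delta)}+\HH(\delta)).\]
The other claims follow.

(ii) As \(S\delta^\alpha\lesssim1,\) we have
\(\delta\lesssim h(\delta).\) As \(\HH\lesssim1,\) we have
\(v^2H(v)\lesssim n,\) so \(v\lesssim u_n,\) and
\(\delta\lesssim1/N.\) Since \(\Theta(\delta)\gtrsim1,\) there are now
two cases. If \(\HH\gtrsim1,\) then likewise \(\delta\asymp1/N.\) If
\(\abs B\delta^\alpha\gtrsim1,\) then \(h(\delta)\asymp\delta.\)

In either case, \(h(\delta)\wedge N^{-1}\lesssim\delta.\) By
Lemma~\ref{lem:h}(iii), we deduce that
\[I_n(h(\delta))\lesssim N+n\delta^2\Bigl(b(v)^2+\frac{H(v)N}{v^2}\Bigr)
\lesssim N+\frac{B^2}\delta+\HH N\lesssim\frac{S^2}\delta.\]
Thus \(h(\delta)^{2\alpha+1}I_n(h(\delta))\lesssim1.\) Since \(I_n\) is
non-decreasing, we obtain \(h(\delta)\lesssim h_n.\)

Finally, we use Lemma~\ref{lem:block}(i). It gives
\(\abs A\lesssim S,\) and also \(\abs A\ge S/4\) when
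\(\abs B\ge4\HH+1.\) Otherwise \(S\asymp1,\) and for small \(\delta\) we
must have \(\HH\gtrsim1,\) so \(\abs A\ge-\Re A\gtrsim1.\)
\end{proof}

It remains to construct the weights used for the lower bound.

\begin{proof}[Proof of Lemma~\ref{lem:shift}]
We first isolate some uniform variables within \(X.\) Let \(\mu\) be the
measure in Definition~\ref{def:diffuse}, and
\(t_j=\int_{(j-1)/n}^{j/n}a\ge1/(2n).\) The \(j\)-th increment of \(X\)
contains a Poisson collection of jumps \(y+sU,\) where \((y,s)\) has
intensity \(t_j\mu,\) and \(U\) is uniform on \([-1,1].\) If \(c>0,\) it
also contains a Gaussian term of standard deviation \(s=\sqrt{ct_j}.\)
As the standard Gaussian density exceeds \(0.24\) on \([-1,1],\) we can
take this term to equal \(sU\) on an independent event of probability
\(0.48.\) We may thus write
\[X_{j/n}-X_{(j-1)/n}=\Delta_j^0+\sum_{l=1}^{M_j}s_{jl}U_{jl}.\]
Here the \emph{marks} \((\Delta_j^0,M_j,(s_{jl})_l)\) are independent
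over \(j,\) and the \(U_{jl}\) are i.i.d.\ uniform on \([-1,1],\)
independent of the marks and noise.

Set \(\omega(s)=1\wedge u^2s^2,\) and note that
\begin{equation}\label{eq:omega}
x_*^2\omega(s)^2/s^2\le x_*^2u^2\omega(s)\le\omega(s)/4.
\end{equation}
Since \(cu^2\le N\le n,\) and \(L\) is \(\gamma\)-diffuse, we also have
\begin{equation}\label{eq:marks}
\E\prod_l\Bigl(1-\frac{\omega(s_{jl})}4\Bigr)
\le\exp\Bigl(-\frac{\int\omega\,d\mu+0.48cu^2}{8n}\Bigr)
\le\exp\Bigl(-\frac{\gamma N-1}{20n}\Bigr).
\end{equation}

We now define a transformation which shifts \(Y\) by
\(-x\mathbf 1_j.\) We pass through the variables in the order
\[U_{j1},\dots,U_{jM_j},\varepsilon_j,U_{j+1,1},\dots,\varepsilon_{n-1}.\]
As we do so, we carry a weight \(J,\) and the fraction \(d\in(0,1]\) of
the shift which has not yet been absorbed; both start at one. Let
\(w(U)=(1-U^2)/2.\) At a uniform variable \(U,\) with width \(s\) and
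\(\omega=\omega(s),\) we simultaneously make the changes
\[U\mapsto U-\frac{xd\omega w(U)}s,\qquad
J\mapsto J\Bigl(1+\frac{xd\omega U}s\Bigr),\qquad
d\mapsto d(1-\omega w(U)).\]
At a noise variable \(\varepsilon,\) we keep \(d,\) and make the changes
\[\varepsilon\mapsto\varepsilon-xd,\qquad
J\mapsto J\exp(xd\varepsilon-x^2d^2/2).\]
Let \(J_j(x)\) be the final weight. As \(d\) does not depend on \(x,\)
this is an entire function of \(x.\)

For \(l\ge j,\) the uniform variables change \(Y_l\) by \(-x(1-d),\) and
the noise changes it by \(-xd,\) where \(d\) is the value on reaching
\(\varepsilon_l.\) The transformation thus sends \(Y\) to
\(Y-x\mathbf 1_j.\) Given the marks, it is triangular. For real
\(\abs x\le x_*,\) each map of a uniform variable is an increasing
diffeomorphism of \([-1,1],\) by \eqref{eq:omega}. The weight \(J_j(x)\)
is the Jacobian of the transformation, times the ratio of Gaussian
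densities. Part (i) then follows by changing variables in
\(\E\phi(Y+x\mathbf 1_j).\)

For part (ii), we replace \(x\) by a complex \(\abs z\le x_*.\) Each
factor in \(J\) has mean one given the marks and earlier variables, so
\(J\) is a martingale. Consider its factor \(F=1+zd\omega U/s\) at a
uniform variable. Since \(w\) is even, with \(\E w(U)=\frac13,\) we have
by \eqref{eq:omega} that, conditionally,
\[\E\abs F^2\le1+\frac{d^2\omega}{12},\qquad
\E[\abs F^2(1-\omega w(U))^2]\le1-\frac\omega3+\frac\omega{12}=1-\frac\omega4.\]
Such a step thus multiplies the conditional mean of \(\abs J^2d^2\) by
at most \(1-\omega/4,\) and does not increase that of
\(\abs J^2(1+d^2).\)

At a noise variable, the factor has conditional second moment
\(e^{\abs z^2d^2}.\) Such a step multiplies the conditional mean of
\(\abs J^2d^2\) by at most \(e^{x_*^2},\) and increases that of
\(\abs J^2(1+d^2)\) by at most \(4x_*^2\abs J^2d^2.\)

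Let \(J_{j,l}\) and \(d_{j,l}\) be the values just after
\(\varepsilon_l,\) with \(J_{j,j-1}=d_{j,j-1}=1,\) and set
\(m_l=\E[\abs{J_{j,l}}^2d_{j,l}^2].\) Note that
\(x_*^2=\gamma N/(40n)\le1.\) As the marks at each step are independent
of the past, \eqref{eq:marks} gives
\[m_l\le m_{l-1}e^{-x_*^2+1/(20n)},\qquad\text{so}\qquad m_l\le2e^{-x_*^2(l-j+1)}.\]
Summing the increases of \(\E[\abs J^2(1+d^2)]\) after step
\(l\ge j-1,\) we obtain
\[\E\abs{J_j-J_{j,l}}^2=\E\abs{J_j}^2-\E\abs{J_{j,l}}^2
\le m_l+4x_*^2\sum_{l'\ge l}m_{l'}\lesssim e^{-x_*^2(l-j+1)}.\]
In particular, \(\E\abs{J_j-1}^2\lesssim1.\)

Finally, for \(j\le j',\) the variable \(J_{j'}-1\) has mean zero given
all the variables and marks before step \(j'.\) Its covariance with
\(J_j\) thus equals its covariance with \(J_j-J_{j,j'-1},\) and is
\(O(e^{-x_*^2(j'-j)/2}).\) We conclude that
\[\E\abs[\Big]{\sum_jg_j(J_j-1)}^2\lesssim\sum_{j,j'}\abs{g_jg_{j'}}e^{-x_*^2\abs{j-j'}/2}
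\lesssim\frac1{x_*^2}\sum_jg_j^2\lesssim\frac{\norm g_2^2}N.\qedhere\]
\end{proof}

\section*{Notations}

\begin{center}
\begin{tabular}{ll}
\(a_t,\ r_t\) & rate process, and its normalisation\\
\(H(u),\ b(u)\) & activity and drift of \(L\) at frequency \(u\)\\
\(u_n,\ N,\ b_n\) & critical frequency, and the activity and drift there\\
\(I_n,\ h_n,\ \rho_n(L)\) & information, optimal bandwidth and rate\\
\(\delta,\ \ell,\ v,\ f\) & scale, half-block size, frequency and weight function\\
\(Z_k,\ V_k\) & pre-averaged increments and noise corrections\\
\(A,\ B,\ \HH\) & exponent, drift and activity over one block\\
\(\Theta,\ \widehat\Theta\) & criterion for the scale, and its estimate\\
\(\widetilde P,\ \widehat P,\ \widehat F_t\) & pilot fit, refined fit, and estimate of \(Aa_t\)\\
\(J_j(z),\ x_*\) & weights representing shifts, and their radius
\end{tabular}
\end{center}

\end{document}
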